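\documentclass[11pt,a4paper]{amsart}

\usepackage[a4paper,left=2.25cm,right=2.25cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\allowdisplaybreaks[1]
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cH{\mathcal{H}}
\def\cC{\mathcal{C}}
\def\vt{\vartheta}
\newcommand{\ba}{{\bf a}}
\newcommand{\bra}[1]{\left\langle #1\right|}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The lowest levels on the combinatorial line]{The lowest levels of the three-colour and XYZ chains on the combinatorial line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

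\begin{abstract}
We prove the conjecture of Finch, Weston and Zinn-Justin that their theta function solutions of the qKZB equation are the first excited states of the three-colour chain. We also prove that the supersymmetric XYZ chain of even length has exactly one level below the supersymmetric energy. In both chains the lowest level is given exactly by a pair of nonlinear integral equations. In the massive scaling limit these become the thermodynamic Bethe ansatz equations of the sine-Gordon model at its $N=2$ supersymmetric point. No assumption is made on Bethe roots or on zeros of eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

Baxter \cite{Bax72} observed that the ground state energy per site of the infinite XYZ chain is elementary when the couplings obey $J_xJ_y+J_yJ_z+J_zJ_x=0$ and $J_x+J_y+J_z>0$. Let us shift the Hamiltonian so that this energy is zero. Stroganov \cite{Str} conjectured that every finite chain of {\em odd}\/ length then has ground state energy exactly zero. The ground states turned out to be related to Painlev\'e VI and to enumeration problems \cite{BM05,RS,ZJ}, and this family of couplings is now called the combinatorial line. Hagendorf and Fendley \cite{HF}, extending \cite{YF}, showed that the Hamiltonian is supersymmetric in one momentum sector. Hagendorf and Li\'enardy \cite{HL} used this to prove Stroganov's conjecture.

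For {\em even}\/ length the supersymmetric sector has momentum $\pi$. It contains no state of zero energy, and it does not contain the ground state. Finch, Weston and Zinn-Justin \cite{FWZ} found that states of zero energy reappear in the associated face model. They constructed two theta function solutions $\Psi^{(2)},\Psi^{(3)}$ of the quantum Knizhnik--Zamolodchikov--Bernard (qKZB) equation. On the combinatorial line these are eigenvectors of the transfer matrix of the three-colour model. Unlike their counterparts in other models, they are not ground states. From the spectra in sizes $4$ and $6$, it was conjectured in \cite[Section 4.2]{FWZ} that they are the first excited states in every even size.

The conjecture is a statement about all momentum sectors at once, and the Perron--Frobenius theorem and supersymmetry each control only a small part of the spectrum. Away from criticality it is also delicate, since the ground state lies below zero only by an amount exponentially small in the length. The usual way to compute such levels is to turn functional relations for the transfer matrix into integral equations \cite{KP,Kl,MKP}. That method takes the location of the zeros of an eigenvalue as input. For an arbitrary eigenvalue of a finite chain, this location is precisely what is unknown.

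We prove the conjecture for every even length $L\ge4$, every nome $0\le p<1$ and every value of the dynamical parameter. The main step is to {\em deduce}\/ the location of the zeros from the sign of the energy. Suppose that a level outside the supersymmetric sector has non-positive energy. A Poisson--Jensen formula confines the zeros of its transfer matrix eigenvalue in the physical strip to a small part of that strip. A count of real Bethe roots then shows that there are no such zeros at all, and this determines the eigenvalue. The argument applies equally to the eight-vertex model.

The paper is arranged as follows. Section~\ref{sec:model} defines the two models and derives the properties of their transfer matrices, including a cubic functional relation. In Section~\ref{sec:susy} we write the three-colour Hamiltonian as the anticommutator of a supercharge and its adjoint, and count its zero modes. Section~\ref{sec:anal} contains the analysis of the zeros. Section~\ref{sec:main} proves the conjecture and its XYZ counterpart (Theorem~\ref{thm:main}), and gives the exact gap and its scaling limit (Theorem~\ref{thm:gap}). Section~\ref{sec:disc} compares the results with earlier work, and Appendix~\ref{app:ex} treats $L=4$ by hand.

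\section{The Transfer Matrices}\label{sec:model}

We set $\gamma=\pi/3$ and $\eta=2\pi/3$. We write $\vt_j(u)=\vt_j(u|\tau)$ for the Jacobi theta functions, with nome $p=e^{i\pi\tau}\in(0,1)$. The value $p=0$ denotes the trigonometric limit. Unless stated otherwise, $L\ge4$ is even.

\subsection{The three-colour weights}
Colours are elements of $\Z/3\Z$. For $a\ne b$ define $s(a,b)=\pm1$ by $b=a+s(a,b)$. A cyclic word $\ba=(a_1,\dots,a_L)$, with $a_0=a_L$, is {\em proper}\/ if neighbouring letters differ. The proper words form an orthonormal basis of a space $\cH_L$. The {\em winding}\/ of $\ba$ is $\sum_j s(a_{j-1},a_j)$. The rotation $\rho$ sends $\ba$ to $(a_L,a_1,\dots,a_{L-1})$.

The weights of \cite{FWZ}, for a face with upper corners $a,b$ and lower corners $c,d$, are
\begin{align*}
W(a,a\pm1;a\pm1,a\pm2|u)&=\frac{\vt_1(\eta+u)}{\vt_1(\eta-u)},\\
W(a,a\pm1;a\mp1,a|u)&=\frac{\vt_1(u)\,\vt_1(a\eta\pm\eta+\zeta)}{\vt_1(\eta-u)\,\vt_1(a\eta+\zeta)},\\
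W(a,a\pm1;a\pm1,a|u)&=\frac{\vt_1(\eta)\,\vt_1(a\eta\mp u+\zeta)}{\vt_1(\eta-u)\,\vt_1(a\eta+\zeta)}.
\end{align*}
The dynamical parameter $\zeta\in\C$ is {\em regular}\/ if $\vt_1(a\eta+\zeta)\ne0$ for all $a$. By the Yang--Baxter equation, the transfer matrices
\begin{equation}\label{eq:t}
\bra{\ba'}t(u)\ket{\ba}=\prod_{j=1}^L W(a'_{j-1},a'_j;a_{j-1},a_j|u-u_j)
\end{equation}
commute for different $u$. They preserve the winding, because each face obeys
\begin{equation}\label{eq:steps}
s(a,c)-s(b,d)=s(a,b)-s(c,d).
\end{equation}
The inhomogeneities $u_j$ are zero except in the proof of Proposition~\ref{prop:t}. The Hamiltonian is
\begin{equation}\label{eq:H}
H=-t(0)^{-1}t'(0).
\end{equation}
This sign agrees with the explicit Hamiltonian in \cite[Appendix B]{FWZ}; the formula in \cite[Section 4.2]{FWZ} is printed with the opposite one.

We shall see that the spectrum does not depend on $\zeta$. We therefore take $\zeta=\mu+\pi\tau/2$ with $\mu$ real, and put $\lambda_a=\mu+a\eta$ and $\psi_a=\vt_4(\lambda_a)>0$. Then
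\[
W(a,b;c,d|u)=w(a,b;c,d|u)\,e^{i\eta(b-c)}\sqrt{\psi_b/\psi_c}\;e^{iu(s(a,c)-s(b,d))/2},
\]
where
\begin{equation}\label{eq:w}
\begin{aligned}
w(a,a\pm1;a\pm1,a\pm2|u)&=\frac{\vt_1(\gamma-u)}{\vt_1(\gamma+u)},\\
w(a,a\pm1;a\mp1,a|u)&=\frac{\vt_1(u)\sqrt{\psi_{a+1}\psi_{a-1}}}{\vt_1(\gamma+u)\,\psi_a},\\
w(a,a\pm1;a\pm1,a|u)&=\frac{\vt_1(\gamma)\,\vt_4(\lambda_a\mp u)}{\vt_1(\gamma+u)\,\psi_a}.
\end{aligned}
\end{equation}
By \eqref{eq:steps}, replacing $W$ with $w$ conjugates $t(u)$ by a diagonal matrix independent of $u$. We make this replacement, and call the result the {\em real gauge}. Let $R_j(u)$ be the operator that changes $a_j$ to $a_j'$ with weight $w(a_{j-1},a_j';a_j,a_{j+1}|u)$.

\begin{lem}\label{lem:w}
The weights \eqref{eq:w} satisfy:
\begin{enumerate}
\item[(i)] $w(a,b;c,d|0)=\delta_{bc}$, and $w(a,b;c,d|u)=w(a,c;b,d|u)=w(d,b;c,a|u)$.
\item[(ii)] $\sum_g w(a,b;g,d|u)\,w(a,g;c,d|-u)=\delta_{bc}$.
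\item[(iii)] $w(a,b;c,d|u)=\sqrt{\psi_b\psi_c/(\psi_a\psi_d)}\;w(c,d;a,b|\gamma-u)$.
\item[(iv)] Let $\chi_\pi(a,c)=s(a,c)$ and $\chi_{\pi\tau}(a,c)=e^{is(a,c)\lambda_a}$. For $\Omega=\pi,\pi\tau$,
\[
\frac{w(a,b;c,d|u+\Omega)}{w(a,b;c,d|u)}=\frac{\chi_\Omega(a,c)}{\chi_\Omega(b,d)}=\frac{\chi_\Omega(a,b)}{\chi_\Omega(c,d)}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) is immediate. Part (ii) reduces to the addition formula
\[
\vt_1(\gamma)^2\vt_4(\lambda+u)\vt_4(\lambda-u)-\vt_1(u)^2\vt_4(\lambda+\gamma)\vt_4(\lambda-\gamma)=\vt_4(\lambda)^2\vt_1(\gamma+u)\vt_1(\gamma-u).
\]
Part (iii) follows from $\eta+\gamma=\pi$. For (iv), the shift by $\pi$ multiplies the three weights by $1,1,-1$. The shift by $\pi\tau$ multiplies them by $e^{-i\eta}$, $e^{i\eta}$, $e^{i\eta\pm2i\lambda_a}$.
\end{proof}

\subsection{The eight-vertex weights}
Write $\theta_j(u)=\vt_j(u|2\tau)$ and $r(u)=\theta_4(0)\theta_1(\gamma+u)\theta_4(\gamma+u)$. On the combinatorial line Baxter's weights are
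\begin{align*}
\mathsf a&=\theta_4(\gamma)\theta_4(u)\theta_1(\gamma-u)/r(u),&
\mathsf b&=\theta_4(\gamma)\theta_1(u)\theta_4(\gamma-u)/r(u),\\
\mathsf c&=\theta_1(\gamma)\theta_4(u)\theta_4(\gamma-u)/r(u),&
\mathsf d&=\theta_1(\gamma)\theta_1(u)\theta_1(\gamma-u)/r(u).
\end{align*}
They are normalised so that $\mathsf a+\mathsf b=1$. The following facts are standard; see \cite[Sections 1 and 2]{ZJ}. The $R$-matrix is symmetric and obeys the Yang--Baxter equation and $R(u)R(-u)=1$. At $u=0$ it is the permutation. Shifting $u$ by $\pi$ or $\pi\tau$ conjugates it by $\sigma^z$ or $\sigma^x$ respectively, acting on either factor. Finally, $R(\gamma-u)$ is obtained from $R(u)$ by transposing one factor and conjugating that factor by $\sigma^x$.

The transfer matrix is $t(u)=\mathrm{tr}_0\,R_{0L}(u-u_L)\cdots R_{01}(u-u_1)$. For it, \eqref{eq:H} equals $\mathsf b'(0)H_{\rm XYZ}$, where $\mathsf b'(0)>0$ and
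\begin{equation}\label{eq:XYZ}
H_{\rm XYZ}=-\frac12\sum_{j=1}^L\Big((1+\alpha)\sigma^x_j\sigma^x_{j+1}+(1-\alpha)\sigma^y_j\sigma^y_{j+1}+\frac{\alpha^2-1}{2}\sigma^z_j\sigma^z_{j+1}\Big)+\frac{L(3+\alpha^2)}4 .
\end{equation}
Here $\alpha=\theta_1(\gamma)^2/\theta_4(\gamma)^2$ runs over $[0,1)$ as $p$ does. Up to rescaling and permuting the axes, this covers all non-zero couplings with $J_xJ_y+J_yJ_z+J_zJ_x=0$ and $J_x+J_y+J_z>0$.

\subsection{The functional relation}
Relations like (d) below are familiar at roots of unity \cite{BM07,MKP}. We give a proof, since we need the constant on the right in every sector of both models.

\begin{prop}\label{prop:t}
The transfer matrices of the three-colour model, in the real gauge, and of the eight-vertex model have the following properties.
\begin{enumerate}
\item[(a)] $t(u)$ has periods $\pi$ and $\pi\tau$. Modulo these, its only pole is at $u=-\gamma$, of order at most $L$. The operator $t(0)$ is the rotation by one site.
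\item[(b)] $t(u)^\dagger=t(\gamma-\bar u)$, and $\|t(u)\|\le2$ for $\re u=0$.
\item[(c)] $t(u)t(u+\gamma)=1+O(u^L)$ as $u\to0$.
\item[(d)] $t(u-\gamma)t(u)t(u+\gamma)-t(u-\gamma)-t(u)-t(u+\gamma)=2$.
\end{enumerate}
\end{prop}
\begin{proof}
We start with the three-colour model. Part (a) follows from Lemma~\ref{lem:w}(i),(iv). By Lemma~\ref{lem:w}(iii), replacing every face argument $v$ with $\gamma-v$ transposes the transfer matrix. This gives the first half of (b).

For imaginary $u$ each $R_j(u)$ is unitary, by Lemma~\ref{lem:w}(i),(ii). So is $U=R_L(u)\cdots R_1(u)$, acting on open words with $L+2$ letters. Define isometries
\[
P_\pm\ket\ba=\ket{a_0\pm1,a_0,\dots,a_L},\qquad P'_\pm\ket\ba=\ket{a_0,\dots,a_L,a_L\mp1}.
\]
Then $t(u)=\sum_\pm (P'_\pm)^\dagger UP_\pm$, so its norm is at most $2$.

Now restore the inhomogeneities. We have $t(u_1)=\rho R_{L-1}(u_1-u_L)\cdots R_1(u_1-u_2)$. Its inverse is obtained by negating all face arguments and transposing, so it equals $t(u_1+\gamma)$. By rotation,
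\begin{equation}\label{eq:inv}
t(u_j)\,t(u_j+\gamma)=1,\qquad j=1,\dots,L.
\end{equation}
Letting all $u_j$ tend to $0$ gives (c).

Let $\Phi_L$ be the left side of (d), with inhomogeneities. As a function of $u$ it is elliptic, and it also has period $\gamma$. For generic $u_j$ its possible poles are simple and lie at translates of the $u_j$. The residues vanish by \eqref{eq:inv}. So $\Phi_L$ does not depend on $u$, and is therefore an entire function of each $u_j$.

By Lemma~\ref{lem:w}(iv), shifting $u_j$ by a period $\Omega$ conjugates $\Phi_L$ by the diagonal unitary matrix with entries $\chi_\Omega(a_{j-1},a_j)$. Hence $\Phi_L$ is bounded, so it is constant, and it commutes with all these matrices. Their joint eigenvalues determine $\ba$. Thus $\Phi_L$ is diagonal.

Let $\iota:\cH_{L-2}\to\cH_L$ replace the letter $a$ in position $j-1$ with $\sum_{g\ne a}\sqrt{\psi_g/\psi_a}\,(a,g,a)$. Lemma~\ref{lem:w}(i)--(iii) give
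\[
\sum_g\sqrt{\psi_g/\psi_a}\;w(a',g';a,g|v)\,w(g',b';g,a|v-\gamma)=\sqrt{\psi_{g'}/\psi_{a'}}\;\delta_{a'b'} .
\]
So for $u_{j+1}=u_j+\gamma$ the map $\iota$ intertwines the transfer matrices of sizes $L-2$ and $L$. It follows that a diagonal entry of $\Phi$ is unchanged when a subword $(a,g,a)$ is contracted to $a$. Repeating this, we reach either size $0$ or a word whose steps $s(a_{j-1},a_j)$ are all equal.

In size $0$, $t$ is the adjacency matrix of the triangle. Its eigenvalues $2,-1,-1$ all satisfy $t^3-3t=2$. In the second case the size is an even number $L'$. On the three words of that winding, the eigenvalues of the homogeneous transfer matrix are
\[
\Lambda(u)=\frac{\omega\,\vt_1(u+2\gamma)^{L'}+\omega^{-1}\vt_1(u)^{L'}}{\vt_1(u+\gamma)^{L'}},\qquad \omega^3=1.
\]
The sequence $f_k=\omega^k\vt_1(u+k\gamma)^{L'}$ has period $3$ and obeys $\Lambda(u+k\gamma)f_{k+1}=f_k+f_{k+2}$. The determinant of these three linear equations must vanish, and this is (d).

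For the eight-vertex model the same steps apply. In (b), $t(u)$ is the sum of two blocks of the unitary monodromy matrix. In (d), $\Phi_L$ commutes with every $\sigma^x_j$ and $\sigma^z_j$, so it is a scalar. The map $\iota$ inserts $\ket{\uparrow\downarrow}+\ket{\downarrow\uparrow}$, and in size $0$ we have $t=2$.
\end{proof}

By (b), the $t(u)$ have a common orthonormal eigenbasis, and $H$ is Hermitian. An eigenvalue $\Lambda(u)$ of $t(u)$ has energy $E=-\Lambda'(0)/\Lambda(0)$.

\subsection{The dynamical parameter}
\begin{lem}\label{lem:iso}
In each winding sector, the characteristic polynomial of the three-colour Hamiltonian is the same for all regular $\zeta\in\C$.
\end{lem}
\begin{proof}
The matrix \eqref{eq:t} is holomorphic on the connected set of regular $\zeta$. So (a) and (d) hold there by analytic continuation. Every joint eigenvalue $\Lambda(u)$ thus lies in the finite-dimensional space of elliptic functions described in (a), and in the algebraic subset defined by (d).

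This subset is bounded. Otherwise a rescaled limit would be a non-zero elliptic function with $\Lambda(u-\gamma)\Lambda(u)\Lambda(u+\gamma)\equiv0$. A compact affine variety is finite. The eigenvalues of $H$ therefore lie in a finite set independent of $\zeta$, and continuity gives the claim. The case $p=0$ follows by taking the limit.
\end{proof}

\section{Supersymmetry}\label{sec:susy}

In this section $L\ge3$ may have either parity. We regard vectors of $\cH_L$ as functions $f(\ba)$, extended by zero to improper words.

\subsection{The Hamiltonian}
Take numbers $g_0,g_1,g_2\ge0$ and put $G_a=g_a^2$. For $a\ne b$, let $G_{ab}=G_c$ where $c$ is the third colour. If $a_{j-1}=a_{j+1}$, the letter $a_j$ can be {\em flipped}\/ to the other admissible colour $a_j^*$, giving a word $\ba^{(j)}$. Define
\begin{equation}\label{eq:Hhat}
(\widehat Hf)(\ba)=\Big(\sum_jG_{a_ja_{j+1}}+\sum_{j:\,a_{j-1}\ne a_{j+1}}G_{a_j}\Big)f(\ba)-2\sum_{j:\,a_{j-1}=a_{j+1}}g_{a_j}g_{a_j^*}\,f(\ba^{(j)}).
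\end{equation}

\begin{lem}\label{lem:Hhat}
In the real gauge $H=\kappa\widehat H$, where $G_a=\psi_a^3$ and $\kappa=\vt_1'(0)/(2\vt_1(\gamma)\psi_0\psi_1\psi_2)>0$.
\end{lem}
\begin{proof}
We have $H=-\sum_jR_j'(0)$. The off-diagonal entries agree with \eqref{eq:Hhat} by inspection. Put $\nu=\vt_1'(\gamma)/\vt_1(\gamma)$ and $\nu_a=\vt_4'(\lambda_a)/\psi_a$. Then
\begin{equation}\label{eq:G}
2\kappa G_a=2\nu+\nu_{a+1}-\nu_{a-1}.
\end{equation}
Indeed, both sides are elliptic in $\lambda_a$, have the same simple poles and residues, and vanish at $\lambda_a=\pi\tau/2$.

On a subword $(a,b,c)$ centred at $j$, the diagonal entry of $-R_j'(0)$ is $2\nu$ if $a\ne c$, and $\nu+s(a,b)\nu_a$ if $a=c$. By \eqref{eq:G} it equals, in both cases,
\[
\kappa\big(\tfrac12G_{ab}+\tfrac12G_{bc}+(1-\delta_{ac})G_b\big)+F(a,b)-F(b,c),\qquad F(a,b)=\tfrac14s(a,b)(\nu_a+\nu_b).
\]
The terms $F$ cancel in the sum over $j$.
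\end{proof}

\subsection{The supercharge}
Let $\cC_L\subset\cH_L$ be the subspace on which $\rho=(-1)^{L-1}$. Give it the scalar product $L^{-1}\sum_\ba\overline{f(\ba)}f'(\ba)$. For $f\in\cC_L$ define
\[
(Qf)(a_1,\dots,a_{L+1})=\sum_{j=1}^{L+1}(-1)^{j-1}g_{a_j}\,f(a_1,\dots,a_{j-1},a_{j+1},\dots,a_{L+1}).
\]
Hagendorf and Fendley \cite{HF} describe the XYZ supercharge by a similar move on Baxter's height paths.

The function $Qf$ has the symmetry required of $\cC_{L+1}$. It vanishes on improper words, because the terms deleting two equal neighbours cancel and the other terms are zero. The usual cancellation for a coboundary gives $Q^2=0$. On proper words, the adjoint is
\[
(Q^\dagger f)(a_1,\dots,a_{L-1})=\sum_{j=1}^{L-1}(-1)^{j-1}\sum_cg_c\,f(a_1,\dots,a_{j-1},c,a_j,\dots,a_{L-1}).
\]

\begin{prop}\label{prop:susy}
On $\cC_L$ we have $\widehat H=QQ^\dagger+Q^\dagger Q$. If all $g_a$ are positive, the kernel of $\widehat H$ in $\cC_L$ has dimension $2$ for even $L$ and $0$ for odd $L$.
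\end{prop}
\begin{proof}
Each term of $(QQ^\dagger f)(\ba)$ or $(Q^\dagger Qf)(\ba)$ deletes one letter and inserts one letter in a bond. If the bond does not touch the deleted letter, the term occurs once in each product, with opposite signs. Three kinds of term remain. (The symmetry of $f$ makes the signs the same at the bond $(a_L,a_1)$ as elsewhere.)

In $Q^\dagger Q$, the inserted letter may be deleted again. This gives the first sum in \eqref{eq:Hhat}. In $QQ^\dagger$, a letter with distinct neighbours may be deleted and put back. This gives the second sum. In $Q^\dagger Q$, a neighbour of the inserted letter may be deleted. This flips that neighbour, with a minus sign, and each flip arises from two bonds. This gives the third sum.

Let $r_L$ be the rank of $Q$ on $\cC_L$. The kernel then has dimension $\dim\cC_L-r_L-r_{L-1}$. As in \cite{Hag,HL}, we use a conjugation: rescaling $f(\ba)$ by $\prod_jg_{a_j}$ shows that $r_L$ is the same for all positive $g_a$. It can only decrease in the limit $g_0=0$, $g_1=g_2=1$.

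In that limit $\widehat H$ preserves the positions of the letters $0$. It vanishes on words without a $0$. On other words it is a sum over the runs of letters $1,2$ between consecutive zeros. A run of length at least two contributes $4$. A run of length one contributes $2-2\sigma$, where $\sigma$ exchanges $1$ and $2$.

For odd $L$ the limiting kernel is therefore zero. So $r_L+r_{L-1}$ is already maximal in the limit, and hence no rank decreases. For even $L$, the limiting kernel in $\cH_L$ is spanned by the two words without a $0$ and by the two sums of all words with zeros on a given sublattice. The rotation exchanges these in pairs, so the part with $\rho=-1$ has dimension $2$.
\end{proof}

For the XYZ chain we quote the corresponding result \cite[Sections 2.2--2.4]{HL}:
\begin{equation}\label{eq:HL}
\text{for even $L$, $H_{\rm XYZ}$ is strictly positive on the subspace where the rotation equals $-1$.}
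\end{equation}
It is proved there for all real $\alpha\ne0$. The case $\alpha=0$ is equivalent to $\alpha=3$ by a permutation of the axes.

\section{Analytic Properties of the Eigenvalues}\label{sec:anal}

In this section $0<p<1$, and $L\ge4$ is even. Put $\ell=3\log(1/p)$ and $\Sigma=\{z:|\im z|<\pi/2\}$.

\subsection{Admissible functions}
\begin{dfn}
For a meromorphic function $X$, set
\[
Y(z)=X(z+i\pi/2)X(z-i\pi/2)-1,\qquad e=i\,\frac{X'(i\pi/2)}{X(i\pi/2)}.
\]
We call $X$ {\em admissible}\/ if it has the following properties.
\begin{enumerate}
\item[(A1)] $X$ has periods $\ell$ and $3\pi i$. Modulo these, its only possible pole is at $3\pi i/2$, of order at most $L$.
\item[(A2)] $X$ is real on $\R$, $|X|\le2$ on $\overline\Sigma$, and $X(i\pi/2)^L=1$.
\item[(A3)] $Y(z)=O(z^L)$ as $z\to0$.
\item[(A4)] $X(z-i\pi)X(z)X(z+i\pi)=X(z-i\pi)+X(z)+X(z+i\pi)+2$.
\end{enumerate}
\end{dfn}

Let $\Lambda(u)$ be an eigenvalue of either model. By Proposition~\ref{prop:t} and the maximum principle, $X(z)=\Lambda(\gamma/2+iz/3)$ is admissible. Its energy is $E=3e$, and $X(i\pi/2)=\Lambda(0)$ is the eigenvalue of the rotation.

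The function $Y$ is holomorphic for $|\im z|<\pi$. Expanding and using (A4) gives
\begin{align}
Y(z+i\pi/2)\,Y(z-i\pi/2)&=(1+X(z))^2,\label{eq:YY}\\
Y(z)\,\big(1+X(z+3\pi i/2)\big)&=\big(1+X(z+i\pi/2)\big)\big(1+X(z-i\pi/2)\big).\label{eq:YX}
\end{align}
For real $x$ we therefore have
\begin{equation}\label{eq:mod}
|X(x+i\pi/2)|^2=1+Y(x),\qquad |Y(x+i\pi/2)|=|1+X(x)|\le3 .
\end{equation}
Since $|\tanh(z/2)|=1$ on $\partial\Sigma$, the Schwarz lemma gives
\begin{equation}\label{eq:schwarz}
|Y(x)|\le3\,|\tanh(x/2)|^L .
\end{equation}

Let $K(z)=1/(\pi\cosh z)$, which has integral $1$ over $\R$. For $\xi\in\Sigma$ put $b_\xi(z)=\tanh\frac{\xi-z}2$ if $\re\xi>0$, and $b_\xi(z)=\tanh\frac{z-\xi}2$ otherwise. Suppose that $F\not\equiv0$ is holomorphic near $\overline\Sigma$, real on $\R$ and $\ell$-periodic. Then
\begin{equation}\label{eq:fact}
F(z)=\pm\prod_\xi b_\xi(z)\;\exp\int_\R K(z-y)\log|F(y+i\pi/2)|\,dy,\qquad z\in\Sigma,
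\end{equation}
where $\xi$ runs over all zeros of $F$ in $\Sigma$, with multiplicity. This is the canonical factorisation of a bounded function in the half-plane $\re e^z>0$ \cite[Chapter II]{Gar}. The only possible singular factor is $\exp(-c_1e^z-c_2e^{-z})$, and periodicity excludes it.

\subsection{The energy}
Apply \eqref{eq:fact} to $X$ and take the logarithmic derivative at $i\pi/2$. By \eqref{eq:mod},
\begin{equation}\label{eq:e}
e=\sum_\xi\re\sech\xi+J^--J^+,\qquad
J^\pm=\frac1{2\pi}\int_\R\log^\pm\big(1+Y(x)\big)\frac{\cosh x}{\sinh^2x}\,dx .
\end{equation}
Here $\xi$ runs over the zeros of $X$ in $\Sigma$, and $\log^\pm\ge0$ are the positive and negative parts of $\log$. Property (A3) justifies differentiating under the integral. Every term $\re\sech\xi$ is positive.

From now until Proposition~\ref{prop:dich} we assume that $X$ is admissible and that
\begin{equation}\label{eq:hyp}
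X(i\pi/2)\ne-1,\qquad e\le\frac{0.08}{L}.
\end{equation}
Allowing small positive $e$ will be useful when $p\to0$. The function $X$ is not constant, as the constant solutions of (A4) are $2$ and $-1$. By \eqref{eq:YY}, $Y\not\equiv0$.

\begin{lem}\label{lem:small}
We have $\sum_\xi\re\sech\xi+J^-\le1.1/L$. Moreover $X(0)>0$ and $X(i\pi/2)=1$.
\end{lem}
\begin{proof}
Use \eqref{eq:schwarz} and substitute $\tanh(x/2)=e^{-v}$. This gives
\[
J^+\le\frac3\pi\int_0^\infty e^{-Lv}\cosh v\,dv=\frac{3L}{\pi(L^2-1)}<\frac{1.02}L .
\]
The first claim follows from \eqref{eq:e} and \eqref{eq:hyp}.

A zero with $\re\xi=0$ would have $\re\sech\xi\ge1$, so there is none. Thus $\prod_\xi b_\xi(0)>0$, and the sign in \eqref{eq:fact} is that of $X(0)$.

Now evaluate \eqref{eq:fact} at $i\pi/2$. Write $\xi=\xi'+i\xi''$ and pair conjugate zeros. Each zero contributes $\pm\varphi_\xi$ to the argument, where $\varphi_\xi=\arctan(\cos\xi''/|\sinh\xi'|)$. We have
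\[
\re\sech\xi=\frac{\cosh\xi'\cos\xi''}{\sinh^2\xi'+\cos^2\xi''}\ge\sin\varphi_\xi\ge\frac2\pi\varphi_\xi .
\]
The integral contributes $\frac1{2\pi}\int\log(1+Y(x))\,dx/\sinh x$, whose modulus is at most $J^++J^-$. So the argument of $X(i\pi/2)/X(0)$ has modulus at most $(1.1\,\pi/2+1.02)/L<2\pi/L$.

Both $X(i\pi/2)$ and the sign of $X(0)$ are $L$th roots of unity, so they are equal. By \eqref{eq:hyp} they equal $1$.
\end{proof}

\subsection{Counting zeros}
Call a real number $x$ a {\em root}\/ if $X(x)>0$ and $Y(x+i\pi/2)$ is real and negative. These points play the part of real Bethe roots. Let $N$ be the number of roots modulo $\ell$.

\begin{lem}\label{lem:count}
The zero of $Y$ at $0$ has order exactly $L$, and $N\le L/2$.
\begin{enumerate}
\item[(i)] If $N\ge L/2-1$, then all zeros of $Y$ in $\Sigma$ are real, and $Y$ does not change sign on $\R$.
\item[(ii)] If $N=L/2$, then $Y$ has no zeros in $\Sigma$ outside $\ell\Z$. If also $Y\ge0$ on $\R$, then $X$ has no zeros in $\Sigma$.
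\end{enumerate}
\end{lem}
\begin{proof}
The right side of \eqref{eq:YX} equals $4$ at $z=0$. With (A1) and (A3), this gives the order of the zero.

At a root, \eqref{eq:mod} gives $Y(x+i\pi/2)=-1-X(x)$. This says $X(x)X(x+i\pi)=-X(x)$, so $X(x\pm i\pi)=-1$. The elliptic function $1+X$ has at most $L$ zeros modulo its periods. Hence $N\le L/2$, and
\begin{equation}\label{eq:left}
\text{$1+X$ has at most $L-2N$ zeros modulo $\ell$ in $|\im z|<\pi$.}
\end{equation}

Let $y\in\Sigma\setminus\ell\Z$ be a zero of $Y$. The product of the two numbers $X(y\pm i\pi/2)$ is $1$, and by \eqref{eq:YX} one of them is $-1$. So both are $-1$. A real $y$ thus accounts for two of the zeros in \eqref{eq:left}. A non-real $y$ and its conjugate account for four.

If $N\ge L/2-1$, there is therefore at most one such $y$ modulo $\ell$, and it is real. The periodic function $Y$ does not change sign at $\ell\Z$, since $L$ is even. It cannot change sign exactly once in a period. This proves (i).

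If $N=L/2$, there is no such $y$. Suppose also that $Y\ge0$, so that $|X|\ge1$ on $\partial\Sigma$. If $X$ vanished in $\Sigma$, then so would $X+c$ for $0<c<1$, by Rouch\'e's theorem on the annulus $\Sigma/\ell\Z$. Letting $c\to1$ would give a zero of $1+X$ in $\overline\Sigma$, contrary to \eqref{eq:left}.
\end{proof}

The next lemma is the main estimate.

\begin{lem}\label{lem:real}
If $X$ has a real zero, then $Y\le0$ on $\R$.
\end{lem}
\begin{proof}
Let $\xi_-<0<\xi_+$ be the real zeros of $X$ nearest to $0$, and put $I=(\xi_-,\xi_+)$. Then $X>0$ on $I$, and $I$ has length at most $\ell$. Define
\[
\delta_\pm=2L\arctan e^{-|\xi_\pm|}=L\arcsin(\sech\xi_\pm).
\]
Lemma~\ref{lem:small} and $L\ge4$ give
\begin{equation}\label{eq:delta}
\delta_++\delta_-<1.75,\qquad e^{|\xi_\pm|}>7 .
\end{equation}

\smallskip\noindent{\em Step 1: the phase of $Y$.}
Put $h=\log|1+X|$ on $\R$. It is smooth near $\overline I$, non-negative on $I$, and zero at $\xi_\pm$. Apply \eqref{eq:fact} to $Y$ and let $z\to x+i\pi/2$ with $x\in\overline I$. We obtain
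\begin{equation}\label{eq:phase}
Y(x+i\pi/2)=\pm(1+X(x))\,e^{-iZ(x)},\qquad Z(x)=-2L\arctan e^{-x}+Z_1(x),
\end{equation}
where
\[
Z_1(x)=Z_0(x)+\frac1\pi\,\mathrm{p.v.}\!\int_\R\frac{h(y)\,dy}{\sinh(x-y)} .
\]
The first term of $Z$ comes from the zero of order $L$ at the origin. The function $Z_0$ is defined by $\prod_{y\ne0}b_y(x+i\pi/2)=e^{-iZ_0(x)}$, where $y$ runs over the other zeros of $Y$ in $\Sigma$. It is continuous and non-decreasing, being the boundary phase of a Blaschke product.

Put $A_\pm=\pm Z_1(\xi_\pm)$. Then
\begin{equation}\label{eq:ends}
Z(\xi_+)=A_+-\delta_+,\qquad Z(\xi_-)=-\pi L-(A_--\delta_-).
\end{equation}
Since $X(\xi_\pm)=0$, the definition of $Y$ gives $Y(\xi_\pm+i\pi/2)=-1$. So $Z(\xi_+)-Z(\xi_-)$ is a multiple of $2\pi$. Every point of $I$ where $Z\equiv Z(\xi_+)$ modulo $2\pi$ is a root.

\smallskip\noindent{\em Step 2: almost all roots are present.}
Write $h=h^+-h^-$ with $h^\pm\ge0$. The values of $h^+$ to the left of $\xi_+$ contribute non-negatively to $A_+$. For $y>\xi_+$, the Schwarz lemma applied to $X/2$ gives $h^+(y)\le|X(y)|\le2\tanh\frac{y-\xi_+}2$. So the contribution of $h^+$ to $A_+$ is at least
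\[
-\frac1\pi\int_0^\infty\frac{2\tanh(v/2)}{\sinh v}\,dv=-\frac2\pi .
\]
The same bound holds for $A_-$.

The function $h^-$ vanishes on $I$. Its value at $y>\xi_+$ enters $A_++A_-$ with weight
\[
\frac1\pi\Big(\frac1{\sinh(y-\xi_+)}-\frac1{\sinh(y-\xi_-)}\Big)>0,
\]
and similarly for $y<\xi_-$. The contribution of $Z_0$ to $A_++A_-$ is also non-negative. Hence $A_++A_-\ge-4/\pi$, and
\[
Z(\xi_+)-Z(\xi_-)\ge\pi L-4/\pi-1.75>\pi L-2\pi .
\]
The left side is a multiple of $2\pi$, so it is at least $\pi L$. Therefore $N\ge L/2-1$. By Lemma~\ref{lem:count}(i), $Y$ has only real zeros in $\Sigma$ and does not change sign.

\smallskip\noindent{\em Step 3: excluding $Y\ge0$.}
Suppose that $Y\ge0$. Since $X$ has a zero, Lemma~\ref{lem:count}(ii) forces $N=L/2-1$. So $Z(\xi_+)-Z(\xi_-)=\pi L$, that is,
\begin{equation}\label{eq:sum}
A_++A_-=\delta_++\delta_- .
\end{equation}
The sign in \eqref{eq:phase} is now $+$, because every $b_y(x)$ is positive for small $x>0$. By \eqref{eq:ends}, both $A_\pm-\delta_\pm$ are odd multiples of $\pi$. Summing over the zeros $y$ of $Y$, we may take
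\[
Z_0(x)=\sum_{y>0}2\arctan e^{x-y}-\sum_{y<0}2\arctan e^{y-x}.
\]
Define
\[
P_+=\sum_{y>0}2\arctan e^{\xi_+-y}+\frac1\pi\int_{\xi_+}^\infty\frac{h^-(y)\,dy}{\sinh(y-\xi_+)} .
\]
This is the contribution to $A_+$ of the positive zeros and of $h^-$ to the right of $I$.

The same data contribute at least $-P_+/9$ to $A_-$. For $h^-$, this follows from the inequality $\sinh(y-\xi_-)\ge49\sinh(y-\xi_+)$, which holds by \eqref{eq:delta}. For a zero $y>0$, \eqref{eq:delta} and the concavity of $\arctan$ give
\[
\arctan e^{\xi_--y}\le\frac{e^{-y}}7,\qquad \arctan e^{\xi_+-y}\ge e^{-y}\arctan7,
\]
and $7\arctan7>9$.

Define $P_-\ge0$ symmetrically. Together with the bound on $h^+$, we have shown
\[
A_\pm\ge-\frac2\pi+P_\pm-\frac19P_\mp .
\]
Adding these and using \eqref{eq:sum} gives $\frac89(P_++P_-)\le1.75+4/\pi$. So $P_\pm/9<0.38$, and
\[
A_\pm-\delta_\pm>-0.64-0.38-1.75>-\pi .
\]
Both odd multiples of $\pi$ are therefore at least $\pi$. This contradicts \eqref{eq:sum}.
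\end{proof}

\subsection{The integral equations}
Let $\beta(x)=\prod_{n\in\Z}|\tanh\frac{x-n\ell}2|$. Consider the equations on $\R$
\begin{equation}\label{eq:TBA}
\log X=\tfrac12K*\log(1+Y),\qquad Y=\beta^L\exp\big(K*\log(1+X)\big),
\end{equation}
where $*$ is convolution. Eliminating $Y$ gives a map on bounded continuous functions $\log X$, with Lipschitz constant at most $1/2$ in the supremum norm. As $0\le\beta\le1$, this map preserves $0\le\log X\le\log2$. So \eqref{eq:TBA} has a unique solution $(X_0,Y_0)$ with $\log X_0$ bounded and continuous. It is even, and
\begin{equation}\label{eq:bounds}
1\le X_0\le2,\qquad 2\beta^L\le Y_0\le3\beta^L .
\end{equation}
We define
\begin{equation}\label{eq:E0}
E_0=-\frac3{2\pi}\int_\R\log\big(1+Y_0(x)\big)\frac{\cosh x}{\sinh^2x}\,dx<0 .
\end{equation}

\begin{prop}\label{prop:dich}
Let $X$ be admissible and satisfy \eqref{eq:hyp}. Then either $|X|\le1$ on $\Sigma$ and $e>0$, or $X=X_0$ on $\R$ and $3e=E_0$.
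\end{prop}
\begin{proof}
Suppose first that $Y\le0$ on $\R$. Then $|X|\le1$ on $\Sigma$ by \eqref{eq:mod}. Also $J^+=0$ and $J^->0$, so $e>0$.

Otherwise, Lemmas~\ref{lem:small} and \ref{lem:real} show that $X>0$ on $\R$. Then $Y$ has no zeros on $\partial\Sigma$, and at least $L$ zeros in the annulus $\Sigma/\ell\Z$. In the argument principle the two boundary circles contribute equally, because $Y$ is real on $\R$. So $Y(x+i\pi/2)$ winds at least $L/2$ times around the origin in one period, and $N=L/2$.

By Lemma~\ref{lem:count}, $Y\ge0$ on $\R$, $X$ has no zeros in $\Sigma$, and $Y$ has only its zeros of order $L$ at $\ell\Z$. The factorisations \eqref{eq:fact} of $X$ and $Y$ are now the equations \eqref{eq:TBA}. Finally, \eqref{eq:e} gives $3e=E_0$.
\end{proof}

\section{The Lowest Levels}\label{sec:main}

\subsection{The first excited states}
We work in the real gauge until the last step of the proof. There both Hamiltonians are Hermitian and continuous in $p\in[0,1)$.

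\begin{lem}\label{lem:ker}
For $0\le p<1$, the three-colour Hamiltonian has a kernel of dimension $2$, contained in $\cC_L$. The kernel of $H_{\rm XYZ}$ is zero. For $p>0$, the only possible negative eigenvalue of \eqref{eq:H} is $E_0$, in either model.
\end{lem}
\begin{proof}
Where the rotation equals $-1$, we apply Lemma~\ref{lem:Hhat} and Proposition~\ref{prop:susy}, or \eqref{eq:HL}. In the other momentum sectors, Proposition~\ref{prop:dich} settles the case $p>0$.

It remains to exclude, at $p=0$, an eigenvalue $\Lambda(u)$ with $\Lambda(0)\ne-1$ and $E=0$. Such an eigenvalue is a limit of eigenvalues along a sequence $p\to0$, and these eventually satisfy \eqref{eq:hyp}. By \eqref{eq:bounds}, $E_0$ stays away from zero as $p\to0$. So the first alternative of Proposition~\ref{prop:dich} holds along the sequence, and $|\Lambda|\le1$ for $0\le\re u\le\gamma$. Now $|\Lambda(0)|=1$, and $\Lambda$ is not constant, by (d). The Hopf boundary point lemma gives $\Lambda'(0)\ne0$, a contradiction.
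\end{proof}

\begin{lem}\label{lem:trig}
At $p=0$, the lowest eigenvalue of each Hamiltonian is simple and negative. For the three-colour chain it lies in the sector of winding $0$.
\end{lem}
\begin{proof}
The off-diagonal entries of \eqref{eq:Hhat} are non-positive. Suppose that its lowest eigenvalue were $0$. By the Perron--Frobenius theorem, the kernel would contain a non-zero vector with non-negative entries. Averaging over rotations would give a kernel vector with $\rho=1$, contrary to Lemma~\ref{lem:ker}. So the lowest eigenvalue is negative.

At $p=0$ all $g_a$ equal $1$. On functions of the steps $s(a_{j-1},a_j)$ alone, $\widehat H$ acts as $2H_{\rm XYZ}$ with $\alpha=0$. The winding $k$ corresponds to $\sum_j\sigma^z_j$.

For $|k|=L$ we have $\widehat H=2L>0$. For $|k|<L$, flips connect all words of winding $k$. Indeed, they permute the steps arbitrarily, and flipping every letter once, always at a local minimum of the height, adds $2$ to all colours. The lowest eigenvector in such a sector is therefore unique and positive. Hence it is invariant under the cyclic shift of colours, and depends only on the steps.

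At $\alpha=0$, $H_{\rm XYZ}$ is unitarily equivalent, up to a shift and a positive factor, to the antiferromagnetic XXZ chain with anisotropy $1/2$. On an even ring this chain has a unique ground state, and that state has $\sum_j\sigma^z_j=0$; see \cite{AL} or \cite[Theorem 2.4]{Tas}. All the claims follow.
\end{proof}

We need two facts from \cite{FWZ} about the vectors $\Psi^{(2)},\Psi^{(3)}$, which we evaluate at $u_1=\dots=u_L=0$ and regard as elements of $\cH_L$ of winding $0$. First, $t(u)\Psi^{(j)}=-\Psi^{(j)}$ for all $u$ \cite[Theorem 4.1 and Section 4.2]{FWZ}. Secondly, with $L=2n$, we have \cite[Section 2.3]{FWZ}
\begin{equation}\label{eq:comp}
\Psi^{(j)}_{a+1,\dots,a+n,\dots,a+1,a}=\vt_j\big((a-n)\eta+\zeta\,|\,2\tau\big)\,\vt_1(\eta)^{n(n-1)}\prod_{l=0}^n\vt_1\big((a+l)\eta+\zeta\big).
\end{equation}
At $p=0$ the vectors are rescaled, so that $\vt_1,\vt_2,\vt_3$ become $\sin$, $\cos$, $1$.

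\begin{thm}\label{thm:main}
Let $L\ge4$ be even and $0\le p<1$.
\begin{enumerate}
\item[(1)] For every regular $\zeta\in\C$, the three-colour Hamiltonian has real spectrum. Counted with algebraic multiplicity, exactly one eigenvalue is negative and exactly two are zero. The negative eigenvalue lies in the sector of winding $0$, and the kernel is spanned by $\Psi^{(2)}$ and $\Psi^{(3)}$. Thus these two vectors span the first excited level.
\item[(2)] For $0\le\alpha<1$, the Hamiltonian \eqref{eq:XYZ} has exactly one negative eigenvalue, which is simple. All its other eigenvalues are strictly positive.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma~\ref{lem:ker}, the dimension of the kernel is constant on $[0,1)$. So the number of negative eigenvalues, counted with multiplicity, is constant too. For $p>0$ they all equal $E_0$, so their number is the multiplicity of the lowest eigenvalue. By Lemma~\ref{lem:trig} this multiplicity is $1$ for small $p$. By continuity, the negative three-colour eigenvalue stays in the sector of winding $0$. This proves (2), and the spectral statement of (1) in the real gauge. Lemma~\ref{lem:iso} extends the latter to all regular $\zeta$.

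The vectors $\Psi^{(j)}$ lie in the kernel, since their transfer matrix eigenvalue is constant. The function $\vt_2(\cdot|2\tau)/\vt_3(\cdot|2\tau)$ has order two on $\C/(2\pi\Z+2\pi\tau\Z)$, and $\cos$ has order two on $\C/2\pi\Z$. So the ratio of the two components \eqref{eq:comp} cannot take the same value for $a=0,1,2$. Hence the two vectors are independent.
\end{proof}

\subsection{The gap and its scaling limit}
\begin{thm}\label{thm:gap}
Let $L\ge4$ be even and $0<p<1$. The ground state energies of the three-colour and XYZ chains are $E_0$ and $E_0/\mathsf b'(0)$ respectively, with $E_0$ given by \eqref{eq:TBA} and \eqref{eq:E0}. In particular, the gap of the three-colour chain is $-E_0$.

If $L\to\infty$ and $p\to0$ with $4Lp^{3/2}\to m>0$, then
\begin{equation}\label{eq:scal}
LE_0\longrightarrow-\frac{3m}{2\pi}\int_\R\cosh x\,\log\big(1+\mathsf Y(x)\big)\,dx .
\end{equation}
Here $(\mathsf X,\mathsf Y)$ is the unique solution, with $\log\mathsf X$ bounded and continuous, of
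\begin{equation}\label{eq:FI}
\log\mathsf X=\tfrac12K*\log(1+\mathsf Y),\qquad\log\mathsf Y=-m\cosh x+K*\log(1+\mathsf X).
\end{equation}
\end{thm}
\begin{proof}
The first statement follows from Lemma~\ref{lem:ker} and Theorem~\ref{thm:main}.

Since $e^{-\ell/2}=p^{3/2}$, we have $\beta(x+\ell/2)^L\to e^{-m\cosh x}$ locally uniformly. Solve \eqref{eq:TBA} and \eqref{eq:FI} by iteration, starting from the constant function $1$. After $k$ steps the error in $\log X$ is at most $2^{-k}\log2$, uniformly in all parameters. Each iterate for \eqref{eq:TBA}, translated by $\ell/2$, converges locally uniformly to the corresponding iterate for \eqref{eq:FI}. Hence $Y_0(x+\ell/2)\to\mathsf Y(x)$ locally uniformly.

The substitution $\tanh(x/2)=e^{-v/L}$ in \eqref{eq:E0} gives
\begin{equation}\label{eq:LE}
LE_0=-\frac3\pi\int_0^\infty\log\big(1+Y_0(x)\big)\cosh(v/L)\,dv .
\end{equation}
For fixed $v$ we have $x-\ell/2\to\log(m/2v)$. By \eqref{eq:bounds}, the integrand is at most $3e^{-v}\cosh(v/4)$. Dominated convergence gives the limit $-\frac{3m}{2\pi}\int e^{-x}\log(1+\mathsf Y(x))\,dx$. This equals \eqref{eq:scal}, because $\mathsf Y$ is even.
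\end{proof}

\section{Discussion}\label{sec:disc}

Theorem~\ref{thm:main} places the theta function solutions of \cite{FWZ} in the spectrum: exactly one state lies below them. Finch, Weston and Zinn-Justin also asked for a sector of the elliptic model in which their solutions are ground states. Proposition~\ref{prop:susy} provides one. It is the sector of momentum $\pi$, and in it the two solutions span the vectors annihilated by $Q$ and $Q^\dagger$. For the XYZ chain, Theorem~\ref{thm:main} complements the result of \cite{HL} for odd length. The number of negative levels is $0$ for odd $L$ and $1$ for even $L\ge4$.

Equations like \eqref{eq:TBA} are well known. The passage from functional relations to integral equations is due to Kl\"umper and Pearce \cite{KP}, and related equations for the XYZ chain appear in \cite{Kl}. The closest work is that of Morin-Duchesne, Kl\"umper and Pearce \cite{MKP} on critical percolation. They use the trigonometric form of the closed system \eqref{eq:YY}--\eqref{eq:mod}, together with empirical rules for the zeros. The limiting equations \eqref{eq:FI} are those of Fendley and Intriligator \cite{FI} for $N=2$ supersymmetric solitons. They describe the sine-Gordon model at its supersymmetric point, which is the expected scaling limit of the chain \cite{HF}. What is new here is Proposition~\ref{prop:dich}. It proves the absence of zeros on which these derivations rest, and it excludes every competing level.

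The method uses the cubic relation, and so is confined to the combinatorial line. It also uses supersymmetry to handle momentum $\pi$. For this reason it orders the levels of the Hamiltonian, but not the moduli of the transfer matrix eigenvalues at a general spectral parameter. Our scaling limit concerns the ground state energy only.

\begin{appendix}
\section{The \texorpdfstring{$L=4$}{L=4} Case}\label{app:ex}
There are $18$ proper words of length $4$. They form three rotation orbits of words $(a,b,a,b)$ and three of words $(a,b,a,c)$. Put $e_1=G_0+G_1+G_2$ and $e_3=G_0G_1G_2$.

For $\rho=\pm i$ we have $\widehat H=2e_1$. For $\rho=-1$, Proposition~\ref{prop:susy} gives two zero modes and four positive levels. For $\rho=1$, the characteristic polynomial of \eqref{eq:Hhat} is
\[
E^2(E-2e_1)^3(E-4e_1)+32e_3E^2(E-2e_1)-2048e_3^2 .
\]
Since $e_1^3\ge27e_3$, Descartes' rule of signs shows that it has exactly one negative root. The second symmetric function of the $G_a$ does not appear, in agreement with Lemma~\ref{lem:iso}.

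At $p=0$ we have $G_a=1$ and $\kappa=1/\sqrt3$. The negative root is $5-\sqrt{33}$, so the ground state energy is $(5-\sqrt{33})/\sqrt3\approx-0.430$. For comparison, \eqref{eq:bounds} and \eqref{eq:LE} place it between $-0.51$ and $-0.37$ as $p\to0$.
\end{appendix}

\end{document}
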